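# Berkovich spaces over Z: cohomological dimension and sums of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Galois cohomology of the field of meromorphic functions on a closed polydisc of dimension $n$ over $\mathbf Z$. Its virtual cohomological dimension is $n+2$. For radii less than $1$ we solve Hilbert's seventeenth problem: if $n\ge3$, a convergent power series with integer coefficients that is nonnegative near the real polydisc is a sum of $2^n$ squares of quotients of such series. This is Pfister's bound over $\mathbf R$, and it fails for $n=1,2$. The method applies to all fields of characteristic zero that are finitely generated over these rings of power series.

## Introduction

Artin proved in 1927 that a nonnegative polynomial in $n$ variables is a sum of squares of rational functions. The number of squares depends on the coefficients. Over $\mathbf R$, Pfister showed that $2^n$ suffice [Pf]. Over $\mathbf Q$, the bound $2^{n+1}$ for $n\ge2$ was reduced by Colliot-Thélène and Jannsen [CTJ] to the Milnor conjecture and to a Hasse principle, which Jannsen later proved [Ja]. For analytic functions in any number of variables, bounds came only recently, when Benoist computed the étale cohomology of Stein compacta and recovered Pfister's bound [Be2].

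Berkovich spaces over $\mathbf Z$ combine the arithmetic and analytic situations. The functions on a closed polydisc over $\mathbf Z$ are Harbater's convergent arithmetic power series [Ha1, Po1]. The local theory of these spaces is due to Poineau [Po2], and Lemanissier and Poineau [LP] developed the coherent cohomology of polydiscs. We turn here to the Galois cohomology of their function fields.

Let $A$ be the ring of functions on a closed polydisc of dimension $n$ with radii less than $1$, and let $K$ be its fraction field. We prove that $K(\sqrt{-1})$ has cohomological dimension $n+2$ (Theorem 5.1). We then prove that, for $n\ge 3$, every element of $A$ that is nonnegative near the real polydisc is a sum of $2^n$ squares in $K$ (Theorem 6.3). This is half the bound of Colliot-Thélène and Jannsen for the subfield $\mathbf Q(T_1,\dots,T_n)$. For any field of characteristic zero and dimension $d$ that is finitely generated over $A$, we obtain the bounds $d+2$ and, if $d\ge2$, $2^{d+1}$. The case $n=0$ gives a proof of their bound that uses no weights.

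Everything rests on one fact. For étale cohomology, $\operatorname{Spec}A$ behaves like $\operatorname{Spec}\mathbf Z$ with a real polydisc attached at the real place (Theorem 3.2). Gluing a formal object over $\mathbf Z$ to an analytic one by rounding coefficients is Harbater's idea [Ha2], and it underlies the formal-analytic surfaces of Bost and Charles [BC]. The reduction to absolutely integrally closed rings is Gabber's method [Ga].

These results leave several questions open. We obtain no bound on the $u$-invariant of $K$. We do not treat arbitrary Stein compacta over $\mathbf Z$, and we do not claim that $2^n$ is optimal.

Section 1 lists the results that we use. Sections 2 and 3 contain the gluing theorems, for modules and for cohomology. Section 4 studies the contribution of $\operatorname{Spec}\mathbf Z$. The last two sections contain the applications.

## 1. Recollections

Fix $n\ge0$ and $r\in\,]0,1[^n$, and write $T=(T_1,\dots,T_n)$. Let $D\subset\mathbf C^n$ be the closed polydisc of polyradius $r$. Let $\mathcal O$ be the ring of real power series that converge near $D$. Put
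$$\hat A=\mathbf Z[[T]],\qquad \hat{\mathcal O}=\mathbf R[[T]],\qquad A=\hat A\cap\mathcal O,\qquad \mathcal O_{\mathbf C}=\mathcal O\otimes_{\mathbf R}\mathbf C .$$
The ring $A$ is the ring of functions on the closed polydisc of polyradius $r$ over $\mathcal M(\mathbf Z)$ [Po1, §3.2]. A ring in subscript denotes base change from $A$.

The ring $\mathcal O$ is noetherian [Fr], regular and excellent. Its maximal ideals are the points of $D$ modulo conjugation (see [Be2]). The ring $\hat A$ is excellent [Va]. Hence the maps $\mathcal O\to\hat{\mathcal O}$ and $\hat A\to\mathbf Q[[T]]\to\hat{\mathcal O}$ are regular.

All cohomology of schemes is étale, with torsion coefficients. We use the following theorems.

**(E1)** If $(R,I)$ is a henselian pair, then $R\Gamma(R,\mathcal F)=R\Gamma(R/I,\mathcal F)$ [Ga].

**(E2)** Call a ring *absolutely integrally closed* if every monic polynomial over it splits. Such a ring has no higher cohomology with finite constant coefficients [St, Étale Cohomology, "Absolutely integrally closed vanishing"].

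**(E3)** Higher direct images under quasi-compact quasi-separated morphisms commute with regular base change of noetherian $\mathbf Q$-algebras. This follows from smooth base change and Popescu's theorem [Pop].

**(E4)** Let $f:X\to Y$ be of finite type, with $Y$ excellent of finite dimension and $\ell$ invertible on $Y$. Let $\mathcal F$ be a constructible $\mathbf Z/\ell$-sheaf. Then $Rf_*\mathcal F$ is bounded and constructible. Suppose also that $f$ is affine, and that $\delta$ is a dimension function on $Y$ with $\delta(f(x))+\operatorname{trdeg}(x/f(x))\le d$ for all $x\in X$. Then $\delta\le d-q$ on the support of $R^qf_*\mathcal F$ [ILO, XIII and XV].

**(E5)** Let $R$ be a strictly henselian excellent local domain of characteristic zero, with algebraically closed residue field. Then $\operatorname{cd}_\ell\operatorname{Frac}R\le\dim R$ for every prime $\ell$ [ILO, XVIII], [GO].

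**(E6)** Let $X$ be of finite type over $\mathcal O_{\mathbf C}$ and let $\mathcal F$ be constructible. Then
$$H^q(X,\mathcal F)=\varinjlim_{U\supset D}H^q(X_U^{\rm an},\mathcal F).$$
The same holds for the Stein compact $\{0\}$ and its ring of germs [Be2]. By the Hochschild–Serre spectral sequence, it holds over the real rings with $\operatorname{Gal}(\mathbf C/\mathbf R)$-equivariant cohomology on the right. Together with [KS, Theorem 10.3.8], this shows that a constructible sheaf on $\operatorname{Spec}\mathcal O_{\mathbf C}$ has no cohomology above the dimension of its support.

We write $(a)\in H^1(-,\mathbf Z/2)$ for the class of a unit $a$, and $\omega=(-1)$.

**(Q1)** A nonzero element $a$ of a field of characteristic zero is a sum of $2^m$ squares if and only if $(a)\,\omega^m=0$. This follows from [OVV] and the Arason–Pfister Hauptsatz.

**(Q2)** For $n\ge1$, every sum of squares in $\operatorname{Frac}\hat{\mathcal O}$ is a sum of $2^{n-1}$ squares [Be1].

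Finally, on an $\mathbf R$-scheme $Y$, a complex $\mathcal G$ of $\mathbf Z/2$-sheaves has an exact sequence
$$H^q(Y\otimes_{\mathbf R}\mathbf C,\mathcal G)\longrightarrow H^q(Y,\mathcal G)\xrightarrow{\ \omega\ }H^{q+1}(Y,\mathcal G).\tag{1}$$

## 2. Patching of modules

Let $\mathcal P$ be the category of triples $\mathcal M=(M_1,M_2,\varphi)$, where $M_1$ is a finite $\hat A$-module, $M_2$ is a finite $\mathcal O$-module, and $\varphi$ identifies their extensions to $\hat{\mathcal O}$. Denote this common extension by $M_0$. By flatness, $\mathcal P$ is abelian. Put
$$\Gamma(\mathcal M)=\ker(M_1\oplus M_2\to M_0),$$
where the map is the difference. If $\mathbf 1=(\hat A,\mathcal O,\mathrm{id})$, then $\Gamma=\operatorname{Hom}(\mathbf 1,-)$ and $\Gamma(\mathbf 1)=A$.

**Lemma 2.1.** *The map $M_1\oplus M_2\to M_0$ is surjective, and $\Gamma(\mathcal M)$ generates both $M_1$ and $M_2$.*

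*Proof.* Choose finitely many generators $m_a$ of $M_1$, and elements $m'_a\in M_2$ with $m'_a\equiv m_a$ modulo $(T)M_0$. Let $x\in(T)^kM_0$. Modulo $(T)^{k+1}M_0$ we can write $x=\sum c_{\nu,a}T^\nu m_a$, with $|\nu|=k$ and $c_{\nu,a}\in\mathbf R$. Subtract
$$\sum\lfloor c_{\nu,a}\rfloor T^\nu m_a+\sum\big(c_{\nu,a}-\lfloor c_{\nu,a}\rfloor\big)T^\nu m'_a$$
and repeat in the next degree. We obtain
$$x=\sum P_am_a+\sum Q_am'_a,\tag{2}$$
where $P_a\in\hat A$, the coefficients of $Q_a$ lie in $[0,1[$, and all these series have order at least $k$. Since $r_i<1$, the $Q_a$ belong to $\mathcal O$ and are bounded on $D$ independently of $x$. This proves surjectivity.

Apply (2) to $x=m_b-m'_b$ with $k=1$. It gives an element of $\Gamma(\mathcal M)$ whose first component is $m_b$ modulo $(T)M_1$. By Nakayama's lemma, $\Gamma(\mathcal M)$ generates $M_1$.

Now apply (2) to $x\in M_2$. It shows that $x-\sum Q_am'_a$ comes from $\Gamma(\mathcal M)$. Let $\mathfrak m$ be a maximal ideal of $\mathcal O$. Every point of the finite-dimensional real vector space $M_2/\mathfrak mM_2$ is then at bounded distance from the image of $\Gamma(\mathcal M)$, so this image spans. Hence $\Gamma(\mathcal M)$ generates $M_2$. ∎

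The noetherianity in the next statement is due to Harbater for $n=1$ and to [LP] in general.

**Proposition 2.2.** *The ring $A$ is noetherian. Base change is a tensor equivalence from finite $A$-modules to $\mathcal P$. The map $A\to\hat A\times\mathcal O$ is faithfully flat.*

*Proof.* By Lemma 2.1 and the snake lemma, $\Gamma$ is exact. By the same lemma, every object is a quotient of some $\mathbf 1^m$. Thus $\Gamma$ is an equivalence onto the finitely presented $A$-modules, with base change as quasi-inverse.

Finitely generated ideals of $A$ correspond to subobjects of $\mathbf 1$. These satisfy the ascending chain condition, so $A$ is noetherian. Base change, being an equivalence, is exact and faithful. ∎

**Corollary 2.3.** *The ring $A$ is regular and excellent, and $A\to\hat A\times\mathcal O$ is regular.*

*Proof.* Regularity of $A$ follows by faithfully flat descent. Let $B$ be a finite $A$-algebra which is a domain. The two maps to $\hat{\mathcal O}$ are regular, so the nilradicals of $B_{\hat A}$ and $B_{\mathcal O}$ both extend to that of $B_{\hat{\mathcal O}}$. They therefore come from a nilpotent ideal of $B$, and so they vanish.

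In the same way, the radical ideals defining the singular loci come from an ideal $J\subset B$. It is nonzero, because $B_{\hat A}\times B_{\mathcal O}$ is reduced and nonzero. For $0\ne b\in J$, the ring $(B_{\hat A}\times B_{\mathcal O})[1/b]$ is regular, and hence so is $B[1/b]$.

As $B$ is arbitrary, $A$ is J-2 and the fibres of $A\to\hat A\times\mathcal O$ are geometrically regular. The G-ring property descends along faithfully flat regular maps [Ma, Theorem 32.2]. ∎

## 3. A Mayer–Vietoris theorem

**Lemma 3.1.** *Let $\mathfrak p$ be a prime of $A$, and let $B$ be the integral closure of $A/\mathfrak p$ in an algebraic closure of its fraction field. Let $\Lambda$ be a finite abelian group. The rings $B$, $B_{\hat A}$, $B_{\mathcal O}$ and $B_{\hat{\mathcal O}}$ have no higher cohomology with coefficients in $\Lambda$, and the sequence*
$$0\to\Lambda\to H^0(B_{\hat A},\Lambda)\oplus H^0(B_{\mathcal O},\Lambda)\to H^0(B_{\hat{\mathcal O}},\Lambda)\to0$$
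*is exact.*

*Proof.* The rings $B$ and $B/(T)$ are absolutely integrally closed. So (E1) and (E2) give the vanishing for $B$ and $B_{\hat A}$. If $B$ has positive characteristic, the other two rings are zero. Assume that it has characteristic zero. The ring $B_{\hat{\mathcal O}}/(T)$ is integral over $\mathbf C$, so (E1) gives the vanishing for $B_{\hat{\mathcal O}}$.

A class of positive degree on $B_{\mathcal O}$ comes from a class $\alpha$ on $R=B'_{\mathcal O}$, for some finite $A$-subalgebra $B'\subset B$ containing $\sqrt{-1}$. For a finite $\mathcal O_{\mathbf C}$-algebra $R'$, let $\Sigma(R')$ be its compact space of complex points. By (E6), $R'$ and $\Sigma(R')$ have the same cohomology.

Adjoining roots of monic polynomials successively leads to an absolutely integrally closed ring. By (E2), $\alpha$ therefore vanishes on an algebra
$$R'=R[y_1,\dots,y_m]/(P_1,\dots,P_m),$$
where $P_j\in R[y_1,\dots,y_j]$ is monic in $y_j$. The pullback of $\alpha$ then vanishes on a neighbourhood $W$ of $\Sigma(R')$ in $\Sigma(R)\times\mathbf C^m$.

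Since $\mathbf Q[T]$ is dense in $\mathcal O$, the ring $B'\otimes\mathbf Q$ is dense in $R$ for the uniform seminorm on $\Sigma(R)$. Replace the $P_j$ by sufficiently close monic polynomials of the same degrees, with coefficients in $B'\otimes\mathbf Q$. By continuity of roots, the resulting algebra $R''$ satisfies $\Sigma(R'')\subset W$. So $\alpha$ vanishes on $R''$. The new equations have a solution in $B\otimes\mathbf Q$, so $R\to B_{\mathcal O}$ factors through $R''$. This proves the vanishing for $B_{\mathcal O}$.

By Proposition 2.2 and passage to the limit, $B=B_{\hat A}\times_{B_{\hat{\mathcal O}}}B_{\mathcal O}$. Applying this to idempotents gives exactness of the sequence, except for the last surjectivity.

An element $a\in H^0(B_{\hat{\mathcal O}},\Lambda)$ is defined over some finite subalgebra $B'$. Use it to glue the trivial $\Lambda$-torsors over $B'_{\hat A}$ and $B'_{\mathcal O}$. By Proposition 2.2 the result is a $\Lambda$-torsor over $B'$. It becomes trivial over $B$, which means that $a$ is a difference of sections over $B_{\hat A}$ and $B_{\mathcal O}$. ∎

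Let $i:\operatorname{Spec}\mathbf Z\to\operat{Spec}A$ be the zero section $T=0$.

**Theorem 3.2.** *For every bounded below complex $\mathcal G$ of torsion sheaves on $\operatorname{Spec}A$, there is a distinguished triangle*
$$R\Gamma(A,\mathcal G)\to R\Gamma(\mathbf Z,i^*\mathcal G)\oplus R\Gamma(\mathcal O,\mathcal G)\to R\Gamma(\mathbf R,i^*\mathcal G)\xrightarrow{+1}.$$

*Proof.* By (E1), the terms over $\mathbf Z$ and $\mathbf R$ are $R\Gamma(\hat A,\mathcal G)$ and $R\Gamma(\hat{\mathcal O},\mathcal G)$. Let $C(\mathcal G)$ be the total complex of the square formed by the four complexes. We must show that it is acyclic, and it suffices to do so for sheaves.

On sheaves, $C$ is uniformly bounded below and commutes with filtered colimits. By Lemma 3.1 it vanishes on $\pi_*\Lambda$, where $\pi:\operatorname{Spec}B\to\operatorname{Spec}A$.

Assume that $H^{q-1}C$ vanishes on all torsion sheaves. A constructible sheaf $\mathcal G$ embeds in a finite sum $\mathcal G'$ of sheaves of the form $\pi_*\Lambda$. Then $H^qC(\mathcal G)$ injects into $H^qC(\mathcal G')=0$. Passing to colimits completes the induction. ∎

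## 4. Cohomology along the zero section

For a finite set $S$ of primes, let $\mathbf Z_{(S)}$ be the ring of rational numbers whose denominator is prime to $S$.

**Lemma 4.1.** *Let $\mathcal C$ be a bounded complex of torsion sheaves on $\operatorname{Spec}\mathbf Z_{(S)}$. Suppose that its cohomology sheaves have finite generic stalks and vanish in degrees $>e$. Consider the maps*
$$H^q(\mathbf Z_{(S)},\mathcal C)\to H^q(\mathbf R,\mathcal C).$$

*i) They are surjective for $q\ge e+1$ and bijective for $q\ge e+3$.*

*ii) A class of degree $e+2$ that comes from $\tau_{\le e-1}\mathcal C$ and vanishes over $\mathbf R$ is zero.*

*Proof.* First let $\mathcal C$ be a sheaf, so that $e=0$, and let $M$ be its generic stalk. Poitou–Tate duality [NSW, VIII.6 and IX.2] gives three facts.

- We have $H^q(\mathbf Q,M)=H^q(\mathbf R,M)$ for $q\ge3$.
- The group $H^2(\mathbf Q,M)$ surjects onto $\bigoplus_{v\in S\cup\{\infty\}}H^2(\mathbf Q_v,M)$.
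- Every element of $H^1(\mathbf R,M)$ lifts to a global class that is trivial at $S$.

For the last fact, the obstruction is the pairing with those classes of $H^1(\mathbf Q,M^\vee(1))$ that are locally trivial outside $S\cup\{\infty\}$. By Chebotarev's theorem, such a class is trivial on all cyclic subgroups of a finite Galois group over which it is defined. It is therefore trivial at $\infty$, and there is no obstruction.

For $p\in S$, the henselization of $\mathbf Z$ at $p$ has cohomological dimension $1$. So the cohomology with support at $p$ is $H^2(\mathbf Q_p,M)$ in degree $3$, and zero in higher degrees. The localization sequence and the three facts now give i) for sheaves.

Write $H_!^q$ for the cohomology of the fibre of $R\Gamma(\mathbf Z_{(S)},-)\to R\Gamma(\mathbf R,-)$. For a sheaf, we have shown that $H^q_!=0$ for $q\ge3$, and that $H^2_!\to H^2$ is injective.

For general $\mathcal C$, dévissage gives $H_!^q(\mathcal C)=0$ for $q\ge e+3$, and $H_!^{e+2}(\tau_{\le e-1}\mathcal C)=0$. Hence the composite
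$$H_!^{e+2}(\mathcal C)\to H^{e+2}(\mathbf Z_{(S)},\mathcal C)\to H^2(\mathbf Z_{(S)},\mathcal H^e\mathcal C)$$
is injective. Both assertions follow. ∎

**Definition 4.2.** A field $L$ is *finitely generated over $A$* if it is the function field of an integral $A$-scheme of finite type. We call such a scheme a *model* of $L$. If $L$ has characteristic zero and $\mathfrak p=\ker(A\to L)$, the *dimension* of $L$ is
$$d=n-\operatorname{ht}\mathfrak p+\operatorname{trdeg}(L/\kappa(\mathfrak p)).$$

Fix such a field $L$ of characteristic zero and a prime $\ell$. Let $f:X\to\operatorname{Spec}A$ be an affine model, and let $\mathcal F$ be a constructible $\mathbf Z/\ell$-sheaf on $X$. For an integer $e$, put
$$\mathcal G_X=Rf_*\mathcal F,\qquad\Psi_X=i^*\mathcal G_X,\qquad \mathcal G_X^e=\operatorname{fibre}(\mathcal G_X\to i_*\tau_{>e}\Psi_X).$$
Thus $i^*\mathcal G^e_X=\tau_{\le e}\Psi_X$, and the cohomology sheaves of $\mathcal G^e_X$ are subsheaves of those of $\mathcal G_X$. By Corollary 2.3, (E1) and (E3),
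$$R\Gamma(\mathcal O,\mathcal G_X)=R\Gamma(X_{\mathcal O},\mathcal F),\qquad R\Gamma(\mathbf R,\Psi_X)=R\Gamma(X_{\hat{\mathcal O}},\mathcal F).$$
In the second formula, $\hat{\mathcal O}$ may be replaced by the ring of real convergent germs at $0$.

**Lemma 4.3.** *The generic stalk of $\Psi_X$ lies in degrees $\le d$. For every $e$, we have $H^q(\mathcal O_{\mathbf C},\mathcal G^e_X)=0$ for $q>d$.*

*Proof.* By flatness, the generic points of $X_{\mathcal O}$ lie over minimal primes of $\mathfrak p\mathcal O$. These have the same height as $\mathfrak p$, and the relative transcendence degree is unchanged. By (E3) and (E4), the sheaf $\mathcal H^q\mathcal G_X$ on $\operatorname{Spec}\mathcal O$ has support of dimension at most $d-q$. The first assertion follows by taking the stalk at the origin. The same bound holds for $\mathcal H^q\mathcal G^e_X$, so (E6) gives the second. ∎

Inverting a prime on $X$ does not commute with restriction to the zero section. The next proposition nevertheless allows us to invert almost all primes on that section.

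By (E4), we can choose a finite set $S\ni\ell$ outside which the cohomology sheaves of $\Psi_X$ are locally constant.

**Proposition 4.4.** *There is a graded module $E^*$ over $H^*(\mathbf Z_{(S)},\mathbf Z/\ell)$ with the following properties.*

*i) The natural map $H^q(A,\mathcal G^e_X)\to H^q(L,\mathcal F)$ factors through a module map $E^q\to H^q(L,\mathcal F)$.*

*ii) There is an exact sequence of modules, compatible with Theorem 3.2,*
$$\cdots\to E^q\to H^q(\mathbf Z_{(S)},\tau_{\le e}\Psi_X)\oplus H^q(\mathcal O,\mathcal G_X^e)\to H^q(\mathbf R,\tau_{\le e}\Psi_X)\to\cdots$$

*iii) The map from $E^q$ to the direct sum is injective for $q\ge e+2$.*

*Proof.* For $N$ prime to $S$, let $j$ be the inclusion of $\operatorname{Spec}\mathbf Z[1/N]$ in $\operatorname{Spec}\mathbf Z$. Let $\mathcal J_N$ be the pullback of $Rj_*\mathbf Z/\ell$ to $\operatorname{Spec}A$. Put
$$E^q=\varinjlim_NH^q(A,\mathcal G_X^e\otimes\mathcal J_N).$$
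Over $A[1/N]$ the complex $\mathcal J_N$ is $\mathbf Z/\ell$. Restriction to this open set gives i).

Near the primes dividing $N$, the complex $\tau_{\le e}\Psi_X$ has finite locally constant cohomology. So the projection formula gives
$$i^*(\mathcal G_X^e\otimes\mathcal J_N)=Rj_*j^*\tau_{\le e}\Psi_X.$$
Theorem 3.2 now gives ii). Assertion iii) follows from the surjectivity in Lemma 4.1 i). ∎

## 5. Cohomological dimension

**Theorem 5.1.** *Let $L$ be a field of characteristic zero, finitely generated over $A$ and of dimension $d$. Then $\operatorname{cd}_\ell L(\sqrt{-1})\le d+2$ for every prime $\ell$. For $K=\operatorname{Frac}A$, we have $\operatorname{cd}_\ell K(\sqrt{-1})=n+2$.*

*Proof.* We may assume that $\sqrt{-1}\in L$. Let $\mathcal F$ be a finite Galois module killed by $\ell$. Spread it out over an affine model containing $\sqrt{-1}$, and let $X$ run through the nonempty affine open subsets of this model. Put $\Psi_L=\varinjlim\Psi_X$.

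The geometric stalk of $\Psi_L$ at a prime $p$ is the cohomology of $L\otimes_AA^{\rm sh}$, where $A^{\rm sh}$ is the strict henselization at $(p,T)$. The ring $A^{\rm sh}$ is excellent and regular of dimension $n+1$. The tensor product is a finite product of fields. Each of them has transcendence degree $\operatorname{trdeg}(L/\kappa(\mathfrak p))$ over the fraction field of a quotient of $A^{\rm sh}$ of dimension $n+1-\operatorname{ht}\mathfrak p$. By (E5), the stalk lies in degrees $\le d+1$.

Together with Lemma 4.3, this shows that $\tau_{>d}\Psi_L$ is a direct sum of sheaves on closed points, placed in degree $d+1$. It has no cohomology in degrees $q\ge d+3$. For such $q$, every class of $H^q(L,\mathcal F)$ therefore comes from some $H^q(A,\mathcal G^d_X)$, and hence from the group $E^q$ formed with $e=d$.

By Lemma 4.1 i) and Proposition 4.4 ii), we have $E^q=H^q(\mathcal O,\mathcal G^d_X)$. By Lemma 4.3, this group is $H^q(X_{\mathcal O},\mathcal F)$. Since $\sqrt{-1}$ is a function on $X$, it is a direct summand of $H^q(X_{\mathcal O_{\mathbf C}},\mathcal F)$, which vanishes by the same lemma. This proves the upper bound.

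For the lower bound, choose a prime $p\equiv1\pmod{4\ell}$ and an integer $u$ which is not an $\ell$-th power modulo $p$. The field $K(\mu_{4\ell})$ embeds in $\mathbf Q_p((T_1))\cdots((T_n))$. There the symbol $(u,p,T_1,\dots,T_n)$ is nonzero modulo $\ell$. ∎

## 6. Sums of squares

In this section the coefficients are $\mathbf Z/2$. Theorem 5.1 alone would give the bound $2^{d+2}$. The following criterion gains one factor of $2$ in general, and two such factors for the polydisc.

**Theorem 6.1.** *Let $L$ be as in Theorem 5.1, let $a\in L^\times$, and let $e\ge\max(2,d-1)$. Assume that*

*i) $(a)\,\omega^m$ vanishes on $L\otimes_A\mathcal O$ for some $m$;*

*ii) $(a)\,\omega^e$ vanishes on $L\otimes_A\hat{\mathcal O}$.*

*Then $a$ is a sum of $2^{e+1}$ squares in $L$.*

*Proof.* Choose an affine model $X$ on which $2a$ is invertible and both hypotheses already hold. We have $H^q(A,\mathcal G_X^e)=H^q(X)$ for $q\le e$. So $(a)$ lifts uniquely to a class $\alpha\in H^1(A,\mathcal G^e_X)$.

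• *After shrinking $X$, the class $\alpha\,\omega^{e+1}$ vanishes in $H^{e+2}(\mathcal O,\mathcal G^e_X)$.*

The definition of $\mathcal G^e_X$ gives an exact sequence
$$H^m(X_{\mathcal O})\oplus H^m(\mathbf R,\tau_{\le e}\Psi_X)\to H^m(\mathbf R,\Psi_X)\xrightarrow{\ \partial\ }H^{m+1}(\mathcal O,\mathcal G_X^e)\to H^{m+1}(X_{\mathcal O})\oplus H^{m+1}(\mathbf R,\tau_{\le e}\Psi_X).$$
The map $H^{e+1}(\mathbf R,\tau_{\le e}\Psi_X)\to H^{e+1}(\mathbf R,\Psi_X)$ is injective. By ii), the class $\alpha\,\omega^e$ thus vanishes in its source. Together with i), this gives $\alpha\,\omega^m=\partial x$ for some $m>\max(2d,e)$ and some $x\in H^m(\mathbf R,\Psi_X)$.

By (E6) for the compact set $\{0\}$, the class $x$ is represented by an equivariant class on the part of $X^{\rm an}$ lying over a small open ball $B_\varepsilon\subset D$. Choose $\varepsilon$ rational and such that $\sum T_j^2-\varepsilon^2$ is nonzero in $L$. Remove the zeros of this function from $X$. This does not change $H^m(\mathbf R,\Psi_X)$.

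The analytic spaces involved have real dimension at most $2d$. In degrees $>2d$, their equivariant cohomology is therefore that of their real points. The real points over $B_\varepsilon$ now form an open and closed subset of the real locus. Extending by zero, we see that $x$ comes from $H^m(X_{\mathcal O})$. Hence $\alpha\,\omega^m=0$.

By Lemma 4.3 and (1), multiplication by $\omega$ is injective on $H^q(\mathcal O,\mathcal G^e_X)$ for $q>d$. Since $e+2>d$, the claim follows.

• *The class $(a)\,\omega^{e+1}$ vanishes in $H^{e+2}(L)$.*

For the model just obtained, choose $S$ and $E^*$ as in Proposition 4.4. By Lemma 4.1, there is $\theta\in H^3(\mathbf Z_{(S)},\mathbf Z/2)$ that restricts to $\omega^3$ over $\mathbf R$. It then restricts to $\omega^3$ over $\mathbf Q$ as well.

Let $\beta\in E^{e-1}$ be the image of
$$(a)\,\omega^{e-2}\in H^{e-1}(X)=H^{e-1}(A,\mathcal G_X^e).$$
The element $\theta\beta\in E^{e+2}$ maps to $(a)\,\omega^{e+1}\in H^{e+2}(L)$. Its component in $H^{e+2}(\mathcal O,\mathcal G_X^e)$ is $\alpha\,\omega^{e+1}=0$.

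Consequently its component in $H^{e+2}(\mathbf Z_{(S)},\tau_{\le e}\Psi_X)$ vanishes over $\mathbf R$. This component is $\theta$ times a class of degree $e-1$, so it comes from $\tau_{\le e-1}\Psi_X$. By Lemma 4.1 ii), it is zero. Proposition 4.4 iii) gives $\theta\beta=0$.

The theorem now follows from (Q1). ∎

**Corollary 6.2.** *Every sum of squares in $L$ is a sum of $2^{d+1}$ squares if $d\ge2$, and of $8$ squares if $d\le1$.*

*Proof.* Take $e=\max(2,d)$. Hypothesis i) holds by (Q1). Lemma 4.3 and (1) show that $\omega$ acts injectively on $H^q(L\otimes_A\hat{\mathcal O})$ for $q>d$. So i) implies ii). ∎

We now come to Hilbert's seventeenth problem.

**Theorem 6.3.** *Let $n\ge3$ and $a\in A$. The following are equivalent:*

*i) $a\ge0$ on a neighbourhood of $D\cap\mathbf R^n$ in $\mathbf R^n$;*

*ii) $a$ is a sum of squares in $K$;*

*iii) $a$ is a sum of $2^n$ squares in $K$.*

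*Proof.* The implications iii) ⇒ ii) ⇒ i) are clear. Assume i), with $a\neq0$. We check the hypotheses of Theorem 6.1 for $L=K$ and $e=n-1$.

Let $U$ be a small polydisc containing $D$ in its interior. In degrees $>2n$, the equivariant cohomology of $U\setminus\{a=0\}$ is that of its real locus. There $a$ is positive, so the class $(a)$ is zero. By (E6), $(a)\,\omega^{2n}=0$ on $\operatorname{Spec}\mathcal O[1/a]$. This is the first hypothesis.

By (Q1) and (Q2), the equation
$$a\,y^2=x_1^2+\dots+x_{2^{n-1}}^2\tag{3}$$
then has a solution in $\hat{\mathcal O}$ with $y\ne0$.

Let $R\subset\hat{\mathcal O}$ be the henselian ind-étale local extension of $A_{(T)}$ whose residue field is the field $\mathbf R_{\rm alg}$ of real algebraic numbers. It is excellent, and $R\to\hat{\mathcal O}$ is regular. By Popescu's theorem, our solution of (3) comes from a smooth $R$-algebra $R'$ mapping to $\hat{\mathcal O}$. We may take $R'$ to be a domain.

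The closed fibre of $R'$ has a real point, and hence a point over $\mathbf R_{\rm alg}$. By Hensel's lemma, the $R$-points of $\operatorname{Spec}R'$ are Zariski dense. One of them has $y\ne0$. So $(a)\,\omega^{n-1}=0$ over $\operatorname{Frac}R=K\otimes_AR$. This field maps to $K\otimes_A\hat{\mathcal O}$, which gives the second hypothesis. ∎

**Remark 6.4.** For $n\le2$, the first hypothesis is checked in the same way. The proof of Corollary 6.2 then shows that a nonnegative element is a sum of $8$ squares.

The bound $2^n$ is false in these dimensions. For $n=1$, the number $7$ is not a sum of two squares in $\mathbf Q((T_1))$. For $n=2$, suppose that $T_1^2+7T_2^2$ is a sum of four squares in $K$. Taking initial forms writes $x^2+7$ as a sum of four squares in $\mathbf Q(x)$. By Cassels' theorem [Ca], $7$ would then be a sum of three squares in $\mathbf Q$, which is false.

We end by removing the restriction on the radii in Theorem 5.1 and Corollary 6.2.

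**Corollary 6.5.** *Let $n\ge2$ and $\rho\in\,]0,\infty[^n$. Let $K_\rho$ be the fraction field of the ring of integer power series that converge near the closed polydisc of polyradius $\rho$. Then $K_\rho(\sqrt{-1})$ has cohomological dimension $n+2$, and every sum of squares in $K_\rho$ is a sum of $2^{n+1}$ squares.*

*Proof.* The lower bound is proved as in Theorem 5.1. For the upper bounds, it suffices to place any finite set of series in a subfield of dimension at most $n$, in the sense of Definition 4.2 for some polydisc with radii less than $1$.

If all $\rho_j\ge1$, the series are polynomials and we use $A=\mathbf Z$. Otherwise, choose $s>\rho$ at which the given series converge absolutely. Choose rational numbers $\mu_j\in\,]\log\rho_j,\log s_j[$, at least one of them negative. Since the coefficients are integers, $s^\nu$ is bounded on the supports of the series. All but finitely many of their exponents therefore lie in the monoid
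$$\Big\{\nu\in\mathbf N^n:\ \sum\mu_j\nu_j\le0\Big\}.$$
This monoid has rank $n$ and is generated by finitely many nonzero elements $\nu_1,\dots,\nu_m$.

Let $A'$ be the ring of Section 1 in variables $U_1,\dots,U_m$, with radii $\rho^{\nu_k}<1$. The substitution $U_k\mapsto T^{\nu_k}$ defines a map $A'\to K_\rho$. Its image contains the given series up to polynomials. Its kernel $\mathfrak p$ contains the toric ideal of $\mathbf Z[U]$, which has height $m-n$.

By Proposition 2.2, $A'$ is flat over $\mathbf Z[U]$, so $\operatorname{ht}\mathfrak p\ge m-n$. The $T_j$ are algebraic over $\kappa(\mathfrak p)$. Hence $\kappa(\mathfrak p)(T)$ is the required field. ∎
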